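\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\widetilde G}
\newcommand{\K}{\widetilde K}
\newcommand{\oo}{\mathfrak o}
\newcommand{\T}{\mathsf T}
\newcommand{\Up}{\mathsf U}
\newcommand{\bs}{\backslash}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\mathrm{Re}}

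\begin{document}
\title[The $GSp(4)\times GL(2)$ integral at squarefree level]{A short proof of the integral representation for holomorphic forms of squarefree level on $GSp(4)\times GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saha's integral representation for the degree eight $L$-function of a genus 2 Siegel newform and an elliptic newform of squarefree levels. At a ramified prime, we show that the local zeta integral is a generating series of Iwahori--Hecke operators. For the Steinberg representation these operators act by signs, so the series can be summed without computing the Bessel function or the volumes of double cosets. The same formula treats all three ramified cases. It also corrects the normalizing factor at the primes dividing both levels.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\pi$ and $\sigma$ be cuspidal automorphic representations of $GSp_4(\A)$ and $GL_2(\A)$ with trivial central characters. Given an imaginary quadratic field $L$ and a Hecke character $\Lambda$ of $L$, one can induce $\Lambda$ and $\sigma$ from the Klingen parabolic of $GU(2,2;L)$ and attach an Eisenstein series $E(h,s;f)$ to a section $f$. Furusawa~\cite{fur} showed that, for $\Phi$ in the space of $\pi$, the integral
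$$Z(s)=\int_{\A^\times GSp_4(\Q)\bs GSp_4(\A)}E(h,s;f)\overline{\Phi}(h)\,dh$$
unfolds to a product of local integrals $Z_v(s,f_v)$ involving a Bessel model of $\pi$. He also showed that the unramified factors represent $L(3s+\frac12,\pi\times\sigma)$. Saha~\cite{saha} extended this to newforms of squarefree level by treating the primes at which a Steinberg representation occurs. Our purpose is to give a simpler proof of his results.

Here is the local theorem. The word \emph{Steinberg} includes the unramified quadratic twist. The Bessel function is the local newform with $B_p(1)=1$. The sections $f_1$, $f^\sharp$, $f_{\Kl}$ are taken from~\cite{saha} and are recalled in Subsection~\ref{s:sections}.

\begin{thmA}
Let $p$ be a prime inert in $L$, and let $\Lambda_p$ have conductor at most $p$.
\begin{enumerate}
\item If $\pi_p$ and $\Lambda_p$ are unramified and $\sigma_p$ is Steinberg, then
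$$Z_p(s,f_{\Kl})=\frac{1-p^{-6s-3}}{p^2+1}\,L(3s+\tfrac12,\pi_p\times\sigma_p).$$
\item If $\pi_p$ is Steinberg and $\sigma_p$ is unramified, then
$$Z_p(s,f^\sharp)=\frac{1}{(p+1)(p^2+1)}\,L(3s+\tfrac12,\pi_p\times\sigma_p).$$
\item If $\pi_p$ and $\sigma_p$ are both Steinberg, the formula in {\rm(2)} still holds, and
$$Z_p(s,f_1)=-a_pw_pp^{-3s-\frac32}\,Z_p(s,f^\sharp).$$
Here $a_p$ is the Hecke eigenvalue of $\sigma_p$ and $w_p$ the Atkin--Lehner eigenvalue of $\pi_p$. In particular, $f^*=(p+1)p^{-6s-4}(1-a_pw_pp^{-3s-\frac32})^{-1}f^\sharp$ satisfies
$$Z_p(s,f^*)=\frac{p^{-6s-3}}{p(p^2+1)(1-a_pw_pp^{-3s-\frac32})}\,L(3s+\tfrac12,\pi_p\times\sigma_p).$$
\end{enumerate}
\end{thmA}

Parts (1) and (2) are those of~\cite[Theorem A]{saha}, with the same sections. The last display is the formula of~\cite[Theorem A(3)]{saha}. It holds for $f^*$, which is holomorphic for $\Re(s)>-\frac12$, but it does \emph{not} hold for the sections proposed in~\cite[Section 6]{saha}. We locate the discrepancy in Subsection~\ref{s:compare}. The correction has a pleasant effect: one section and one constant serve whenever $\pi_p$ is Steinberg.

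The proof in~\cite{saha} lists all double cosets of the Bessel subgroup $R$ and the Iwahori subgroup $I$, computes their volumes, and solves a system of recursions for the Bessel function $B$. We need none of these steps. The integrand is supported on a single family of double cosets $RxI$, with $x$ a monomial matrix in a copy of $GL_2$. For these $x$ the group $R\cap I$ is transitive on $IxI/I$, and this yields
$$\vol(R\bs RxI)\cdot B(x)=\frac{(\T_xB)(1)}{(p+1)(p^2+1)},$$
where $\T_x$ is the Hecke operator of $IxI$. Only this product enters the integral, and for Steinberg $\pi_p$ we have $\T_x=\pm1$. The local proof uses nothing beyond standard facts about the Iwahori--Hecke algebra and about newforms for $GL_2$. In particular, Sugano's formula is not assumed.

For the global statement, let $M,N$ be squarefree positive integers, not necessarily odd. Let $F=\sum a(S)e(\tr SZ)$ be a genus 2 newform of even weight $l$ for the Borel congruence subgroup of level $M$, in the sense of~\cite{sch}, with adelization $\Phi$. Let $g$ be a normalized newform of weight $l$ for $\Gamma_0(N)$. As in~\cite{saha}, we make the following hypothesis.
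\begin{itemize}
\item[(H)] There is a matrix $S_0$ with $a(S_0)\ne0$ whose discriminant $-d$ is fundamental, such that every prime dividing $MN$ is inert in $L=\Q(\sqrt{-d})$.
\end{itemize}

\begin{thmB}
There are a character $\Lambda$ and a section $f$ for which
$$Z(s)=C(s)\,L(3s+\tfrac12,F\times g),$$
where $C(s)$ is the explicit nonzero function in Theorem~\ref{t:global}.
\end{thmB}

The application to special values then follows as in~\cite{fur,saha}.

\begin{thmC}
If $l>6$ and the Fourier coefficients of $F$ are totally real algebraic numbers, then
$$\frac{L(\frac l2-1,F\times g)}{\pi^{5l-8}\langle F,F\rangle\langle g,g\rangle}\in\overline\Q .$$
\end{thmC}

Let us mention related work. Pitale and Schmidt~\cite{ps} treated the situation of Theorem A(1) independently of~\cite{saha}. Pitale~\cite{pit} treated Steinberg $\pi_p$ against arbitrary $\sigma_p$, with his own choice of section. These two papers allow primes that are not inert, which we do not consider. Both proceed through double coset tables, and~\cite{pit} determines the whole Bessel function. Liu~\cite{liu} handles general ramification by pulling back from $GU(3,3)$, and obtains the partial $L$-function.

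Two ingredients of our proof are known in other contexts. The factorization of $I$ in Lemma~\ref{l:open} is the usual integral form of the existence of an open orbit on a flag variety, used systematically by Loeffler~\cite{loe}. Bessel models were studied as Iwahori--Hecke modules in~\cite{bbf,gro,cs}, and the relations~\eqref{e:beta} are of the kind found there. Our contribution is Proposition~\ref{p:key}, which identifies the ramified zeta integral with a Hecke series, and the deduction of all three cases from it.

\subsection*{Notation}
\begin{itemize}
\item We put $e(z)=e^{2\pi iz}$ and $J=\mat{0}{1_2}{-1_2}{0}$. The standard basis of column vectors is $e_1,\dots,e_4$.
\item $G=GSp(4)$ and $\G=GU(2,2;L)$ are defined by $h^TJh=\mu(h)J$ and $\overline h^TJh=\mu(h)J$. A vector $v$ is \emph{isotropic} if $\overline v^TJv=0$.
\item $K_p=G(\Z_p)$. The Iwahori subgroup $I_p$ is the stabilizer in $K_p$ of the flag $\langle e_2\rangle\subset\langle e_1,e_2\rangle$ modulo $p$. Its index is $(p+1)^2(p^2+1)$.
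\item $\Gamma_{0,p}$ and $\Gamma^0_p$ consist of the elements of $GL_2(\Z_p)$ that are upper, respectively lower, triangular modulo $p$.
\item We use two embeddings of $GL_2$ in $G$. The first is $m(\gamma)=\diag(\gamma,\det(\gamma)(\gamma^T)^{-1})$. The second, $\iota(\gamma)$, acts as $\gamma$ on $\langle e_2,e_4\rangle$, multiplies $e_1$ by $\det\gamma$, and fixes $e_3$.
\item $\psi$ is the character of $\Q\bs\A$ with $\psi_\infty(x)=e(-x)$. Each $\psi_p$ has conductor $\Z_p$.
\end{itemize}

\section{Preliminaries}

\subsection{Bessel models}
Let $S=\mat{a}{b/2}{b/2}{c}$ be positive definite of discriminant $-d$, and put $\xi_S=\mat{b/2}{c}{-a}{-b/2}$. We identify the torus $T=\Q(\xi_S)^\times$ with $L^\times$ by $\xi_S\mapsto\sqrt{-d}/2$, and embed it in $G$ by $m$. Let $U$ be the group of matrices $u(X)=\mat{1_2}{X}{0}{1_2}$ with $X$ symmetric, and let $R=TU$. Put $\theta_S(u(X))=\psi(\tr SX)$. For a character $\Lambda$ of $\A^\times T(\Q)\bs T(\A)$, define
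$$B_{\overline\Phi}(h)=\int_{\A^\times R(\Q)\bs R(\A)}(\Lambda\otimes\theta_S)(r)^{-1}\overline\Phi(rh)\,dr.$$
A local Bessel model realizes $\pi_p$ in the functions on $G(\Q_p)$ that satisfy $B(rh)=(\Lambda\otimes\theta_S)(r)B(h)$ for $r\in R(\Q_p)$. There is at most one such model~\cite{nov}.

\subsection{The Rankin--Selberg integral}\label{s:rankin}
Let $P\subset\G$ be the stabilizer of the line $Le_1$. For $x\in P$, the matrix $x'=\mat{x_{22}}{x_{24}}{x_{42}}{x_{44}}$ lies in $GU(1,1)=L^\times GL_2$. Extend $\sigma$ to this group by letting $L^\times$ act trivially. A \emph{section} is a smooth function $f$ on $\G$, with values in the space of $\sigma$, such that
$$f(xh)=|x_{11}\overline{x_{11}}/\mu(x)|^{3s+\frac32}\Lambda(x_{11})\,\sigma(x')f(h)\qquad(x\in P).$$
In particular
\begin{equation}\label{e:iota}
f(\iota(\gamma)h)=|\det\gamma|^{3s+\frac32}\sigma(\gamma)f(h).
\end{equation}
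Globally, $E(h,s;f)=\sum_{\gamma\in P(\Q)\bs\G(\Q)}f(\gamma h)(1)$. Locally, we realize $\sigma_v$ in its Whittaker model for $x\mapsto\psi_v(-cx)$ and put $W_f(h)=f(h)(1)$.

For an isotropic vector $v$ with $v_1=1$, put
$$\nu(v)=\begin{pmatrix}1&0&0&0\\v_2&1&0&0\\v_3&\overline{v_4}&1&-\overline{v_2}\\v_4&0&0&1\end{pmatrix}.$$
This is the unique element with first column $v$ in the unipotent radical of the stabilizer of $Le_3$ in $\G$. Let
$$\alpha=\frac{b+\sqrt{-d}}{2c},\qquad\Theta=\nu(e_1+\alpha e_2),\qquad\ell=\Theta^{-1}Le_1=L(e_1-\alpha e_2).$$
The lines $\ell,\overline\ell$ are the eigenlines of $\xi_S$ in $\langle e_1,e_2\rangle$. So an element of $G$ fixes $\ell$ exactly when it preserves this plane and acts on it through $T$. That is,
\begin{equation}\label{e:stab}
\mathrm{Stab}_G(\ell)=R\cdot\{\diag(z,z,1,1)\}.
\end{equation}

Furusawa's basic identity~\cite[(2.4)]{fur} says that if $f=\otimes f_v$ and $B_{\overline\Phi}=\prod B_v$, then for $\Re(s)$ large
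\begin{equation}\label{e:basic}
Z(s)=\prod_vZ_v(s,f_v),\qquad Z_v(s,f_v)=\int_{R(\Q_v)\bs G(\Q_v)}W_{f_v}(\Theta h)B_v(h)\,dh.
\end{equation}
At a finite place, the Haar measures give volume $1$ to $K_p$ and to $R(\Q_p)\cap K_p$.

\section{The $p$-adic integral as a series of Hecke operators}

\subsection{Assumptions}\label{s:assume}
In Sections 2--4 we work over $\Q_p$ and drop the subscript $p$ from fields, groups and representations. We assume that $p$ is inert in $L$, that $a,b,c\in\Z_p$, and that $d$ is a unit. Then $a,c$ are units, and the ring of integers of $L$ is $\oo=\Z_p+\Z_p\alpha$.

Through $\xi_S$, the lattice $\Z_p^2$ is a free $\oo$-module of rank one. Hence $T\cap K=\oo^\times$ is transitive on its primitive vectors, and $T\cap I=\Z_p^\times(1+p\oo)$ has index $p+1$ in $\oo^\times$. Put
$$R_0=R\cap I=(T\cap I)U(\Z_p),\qquad c_p=\frac{\vol(I)}{\vol(R_0)}=\frac1{(p+1)(p^2+1)}.$$
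We assume that $\Lambda$ is trivial on $1+p\oo$, so that $\Lambda\otimes\theta_S$ is trivial on $R_0$.

The representation $\sigma$ is unramified or Steinberg, and $W'$ is its newform, with $W'(1)=1$. It is fixed by $\Gamma_{0,p}$.

\subsection{Description of the sections}\label{s:sections}
Let $\K=\G\cap GL_4(\oo)$, let $\K(p)$ be the kernel of reduction modulo $p$ on $\K$, and let $I'=I\K(p)$. Put $s_1=\diag\big(\mat0110,\mat0110\big)$.

For $x\in\{1,\Theta,s_1\}$, let $f_x$ be the section supported on $PxI'$ and equal to $W'$ on $xI'$. To see that it exists, take $y\in P\cap xI'x^{-1}$. Modulo $p$, the matrix $y$ preserves $\langle e_1,e_2\rangle$ and has its eigenvalues in $\F_p$. Hence $y'\in\oo^\times\Gamma_{0,p}$ and $\Lambda(y_{11})=1$, as required. We put
$$f^\sharp=f_1+f_\Theta.$$
The two summands have disjoint supports: the reduction of the line $h^{-1}Le_1$ is defined over $\F_p$ for $h\in PI'$, but not for $h\in P\Theta I'$.

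Let $\widetilde{\Kl}$ be the stabilizer in $\K$ of $\langle e_2\rangle$ modulo $p$. When $\Lambda$ is unramified, and hence trivial, there is likewise a section $f_{\Kl}$ supported on $P\,\widetilde{\Kl}$ and equal to $W'$ on $\widetilde{\Kl}$.

\subsection{Hecke operators}\label{s:hecke}
For $x\in G$ and $B\in\pi^I$, put $\T_xB=\sum_{y\in IxI/I}\pi(y)B$. Let
$$s_2=\begin{pmatrix}0&0&-1&0\\0&1&0&0\\1&0&0&0\\0&0&0&1\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&p&0&0\\p&0&0&0\end{pmatrix},\qquad s_0=\eta s_2\eta^{-1},$$
and write $\T_i=\T_{s_i}$. The element $\eta$ normalizes $I$, commutes with $s_1$, and has square $p$.

We recall the following from~\cite{im}. Modulo diagonal matrices with unit entries, the monomial matrices in $G$ form the semidirect product of the Coxeter group $\langle s_0,s_1,s_2\rangle$ with $\langle\eta\rangle$. The $\T_i$ are invertible, and for a reduced word $x=s_{i_1}\cdots s_{i_k}\eta^e$ one has
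\begin{equation}\label{e:im}
\T_x=\T_{i_1}\cdots\T_{i_k}\pi(\eta)^e.
\end{equation}

Now define
$$\delta=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad\rho=\begin{pmatrix}0&1\\p&0\end{pmatrix},\qquad h_{j,n}=\iota(\delta^j\rho^n),\qquad\tau=p^{-3s-\frac32}.$$
Evaluating on the basis vectors gives
\begin{equation}\label{e:words}
h_{0,1}=s_2s_1\eta,\qquad h_{1,0}=s_2s_1s_2\eta\cdot\diag(-1,-1,1,1).
\end{equation}

\subsection{The key formula}

\begin{proposition}\label{p:key}
Let $B$ be any $I$-fixed vector in the Bessel model of an irreducible admissible representation $\pi$. For $\Re(s)$ large,
$$Z_p(s,f^\sharp)=c_p\sum_{j,n\ge0}\tau^{j+n}\,W'(\delta^j\rho^n)\,(\T_{h_{j,n}}B)(1).$$
The terms with $n=0$ give $Z_p(s,f_\Theta)$, and those with $n\ge1$ give $Z_p(s,f_1)$.
\end{proposition}

The proof rests on two lemmas. The first finds the support of the integrand.

Let $GL_2$ act on $\langle e_2,e_4\rangle$, and put $y_n=(-\rho)^ne_2$. Thus $y_{2k}=p^ke_2$ and $y_{2k-1}=-p^ke_4$. For $\gamma=\delta^j\rho^n$ we have $\det(\gamma)\gamma^{-1}e_2=y_n$. Since $\iota(\gamma)$ fixes $e_3$, it normalizes the group of matrices $\nu(v)$. Therefore
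\begin{equation}\label{e:conj}
h_{j,n}^{-1}\ell=L(e_1-\alpha y_n),\qquad\Theta h_{j,n}=h_{j,n}\,\nu(e_1+\alpha y_n).
\end{equation}
The last factor equals $\Theta$ if $n=0$, and lies in $\K(p)$ if $n\ge1$.

Let $\mathcal C$ be the set of lines in $L^4$ whose reduction modulo $p$ lies in $\langle e_1,e_2\rangle$ and differs from $\langle e_2\rangle$.

\begin{lemma}\label{l:support}
For $h\in G$ the following are equivalent:
\begin{enumerate}
\item $\Theta h\in PI'\cup P\Theta I'$;
\item $h^{-1}\ell\in\mathcal C$;
\item $h\in Rh_{j,n}I$ for some $j\in\Z$ and $n\ge0$.
\end{enumerate}
The pair $(j,n)$ is determined by $h$.
\end{lemma}

\begin{proof}
The set $\mathcal C$ is stable under $I'$ and contains $Le_1$ and $\ell$, so (1) implies (2). Since $\Theta R\Theta^{-1}\subset P$, equation~\eqref{e:conj} shows that (3) implies (1).

Assume (2). Then $h^{-1}\ell$ is spanned by $x-\alpha y$, where $x,y\in\Z_p^4$, $x_1=1$, $y_1=0$, and $p$ divides $x_3,x_4,y_3,y_4$. We have $\nu(x)\in I$. Replacing $h$ by $h\nu(x)$, we may suppose that $x=e_1$. Isotropy now gives $y_3=0$, and $y\ne0$ because $h^{-1}\ell$ is not defined over $\Q_p$. So $y$ is a nonzero vector of the lattice $\mathcal L=\Z_pe_2+p\Z_pe_4$, and it lies in $\rho^n\mathcal L\setminus\rho^{n+1}\mathcal L$ for some $n\ge0$.

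The group $\Gamma=\Gamma_{0,p}\cap SL_2$ is transitive on $\mathcal L\setminus\rho\mathcal L=\Z_p^\times e_2+p\Z_pe_4$ and is normalized by $\rho$. Hence it moves $y$ to $y_n$. As $\iota(\Gamma)$ lies in $I$ and fixes $e_1$, we may suppose that $h^{-1}\ell=h_{0,n}^{-1}\ell$. Now~\eqref{e:stab} gives (3).

For uniqueness, let $v$ be a primitive vector on $h^{-1}\ell$. Up to units and the action of $I$, the bivector $v\wedge\overline v$ depends only on $RhI$, and it equals $e_1\wedge y_n$. This determines $n$, because $I$ preserves divisibility by $p$ and fixes the line through $e_1\wedge e_2$ modulo $p$. Finally, if $h_{j,n}\in Rh_{j',n}I$, then $h_{j-j',0}R$ meets a conjugate of $I$. An element of this coset has eigenvalues $p^{j-j'}t,\ p^{j-j'}\overline t,\ t,\ \overline t$ with $t\in L^\times$. These must all be units, so $j=j'$.
\end{proof}

\begin{lemma}\label{l:open}
Let $x=h_{j,n}$ with $j,n\ge0$. Then $IxI=R_0xI$ and $R\cap xIx^{-1}\subset R_0$.
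\end{lemma}

\begin{proof}
Let $I^-$ consist of the elements of $I$ that are upper triangular in the ordered basis $e_3,e_4,e_2,e_1$. We claim that
$$I=R_0I^-.$$
Indeed, given an element of $I$, we can clear its upper right block by multiplying on the left by an element of $U(\Z_p)$. Call the new upper left block $A$, and choose $t\in T\cap K$ with $te_2=Ae_2$. Then $t\in T\cap I$ and $t^{-1}A$ is lower triangular, which proves the claim.

Put $k=\lfloor n/2\rfloor$ and $D=h_{j,2k}=\diag(p^{j+2k},p^{j+k},1,p^k)$. By~\eqref{e:words}, we have $xIx^{-1}=DI_*D^{-1}$, where $I_*=I$ for even $n$ and $I_*=s_2s_1I(s_2s_1)^{-1}$ for odd $n$. The latter group is the stabilizer in $K$ of $\langle e_3\rangle\subset\langle e_2,e_3\rangle$ modulo $p$.

Modulo $p$, the group $I^-$ preserves both $\langle e_2\rangle$ and $\langle e_3\rangle$, so $I^-\subset I_*$ in either case. The exponents in $D$ are nondecreasing along $e_3,e_4,e_2,e_1$, so $D^{-1}I^-D\subset I^-$. Hence $I^-\subset xIx^{-1}$, and $IxI=R_0I^-xI=R_0xI$.

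Next let $r=tu\in R\cap DI_*D^{-1}$. Then $\mu(r)=t\overline t$ is a unit, so $t\in T\cap K$. Elements of $I_*$ have integral upper right block and $(1,2)$ entry divisible by $p$. Conjugation by $D$ multiplies these entries by nonnegative powers of $p$. So $t\in I$ and $u\in U(\Z_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
By Lemma~\ref{l:support},
$$Z_p(s,f^\sharp)=\sum_{j\in\Z,\ n\ge0}W_{f^\sharp}(\Theta h_{j,n})\,B(h_{j,n})\,\vol(R\bs Rh_{j,n}I).$$
By~\eqref{e:iota} and~\eqref{e:conj}, the first factor is $\tau^{j+n}W'(\delta^j\rho^n)$. It comes from $f_\Theta$ if $n=0$ and from $f_1$ otherwise. It vanishes for $j<0$, because $\sigma(\rho^n)W'$ is fixed by $\mat{1}{\Z_p}{0}{1}$ and $\psi$ has conductor $\Z_p$.

Let $x=h_{j,n}$ with $j\ge0$. By Lemma~\ref{l:open}, the group $R_0$ is transitive on $IxI/I$, with stabilizer $R\cap xIx^{-1}$. Since $B$ is left $R_0$-invariant,
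$$\vol(R\bs RxI)\,B(x)=\frac{\vol(I)}{\vol(R\cap xIx^{-1})}\,B(x)=c_p\,|IxI/I|\,B(x)=c_p\,(\T_xB)(1).$$
Both $W'(\delta^j\rho^n)$ and $(\T_xB)(1)$ grow at most exponentially in $j+n$; for the latter, use~\eqref{e:im} and $\dim\pi^I<\infty$. So the integral converges absolutely for $\Re(s)$ large.
\end{proof}

\section{The cases with Steinberg $\pi_p$}

\subsection{The Hecke eigenvalues}
Let $\pi$ be Steinberg. Then $\pi^I$ is a line, on which each $\T_i$ acts by $-1$ and $\eta$ acts by $w_p=\pm1$; see~\cite{sch}. By~\eqref{e:im}, the eigenvalue of $\T_x$ is a \emph{character} of the group of monomial matrices, extending the sign character of the Coxeter group. By~\eqref{e:words}, its values at $h_{1,0}$ and $h_{0,1}$ are $-w_p$ and $w_p$. With $B(1)=1$, Proposition~\ref{p:key} becomes
\begin{equation}\label{e:st}
Z_p(s,f^\sharp)=c_p\sum_{j,n\ge0}(-w_p\tau)^j(w_p\tau)^n\,W'(\delta^j\rho^n).
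\end{equation}

\subsection{Unramified $\sigma_p$}
Let $\chi_1,\chi_2$ be the Satake parameters of $\sigma$. The local factor is
$$L(s,\pi\times\sigma)=(1+w_p\chi_1p^{-s-\frac32})^{-1}(1+w_p\chi_2p^{-s-\frac32})^{-1}.$$

\begin{proof}[Proof of Theorem A(2)]
We have $\rho^2=p$ and $\rho\in p\,\delta^{-1}GL_2(\Z_p)$. So $W'(\delta^j\rho^n)$ is $W'(\delta^j)$ for even $n$ and $W'(\delta^{j-1})$ for odd $n$. For $k\ge1$, it follows that the term $(j+1,2k-1)$ of~\eqref{e:st} cancels the term $(j,2k)$, and that the term $(0,2k-1)$ is zero. Only $n=0$ remains. Now put $X=-w_p\tau$ in the standard identity
\[\sum_{j\ge0}W'(\delta^j)X^j=(1-\chi_1p^{-\frac12}X)^{-1}(1-\chi_2p^{-\frac12}X)^{-1}.\qedhere\]
\end{proof}

\subsection{Steinberg $\sigma_p$}
Here $a_p=\pm1$, and the newform satisfies $\sigma(\rho)W'=-a_pW'$ and $W'(\delta^j)=(a_p/p)^j$ for $j\ge0$. The local factor is
$$L(s,\pi\times\sigma)=(1+a_pw_pp^{-s-1})^{-1}(1+a_pw_pp^{-s-2})^{-1}.$$

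\begin{proof}[Proof of Theorem A(3)]
Put $y=-a_pw_p\tau$. Then~\eqref{e:st} reads
$$Z_p(s,f^\sharp)=c_p\sum_{j,n\ge0}(y/p)^jy^n=\frac{c_p}{(1-y)(1-y/p)}=c_p\,L(3s+\tfrac12,\pi\times\sigma).$$
Restricting to $n\ge1$ multiplies the sum by $y$, which gives $Z_p(s,f_1)$. The formula for $f^*$ follows by linearity.
\end{proof}

\subsection{Comparison with Saha's formulas}\label{s:compare}
This subsection is not used later. Numbering refers to the arXiv version of~\cite{saha}, which proposes two sections when both representations are Steinberg.

One is $f_1$. The summation in~\cite[Section 6.3]{saha} omits the cosets $Rh_{0,n}I$ with $n$ odd, which are represented there by $h(-1,m)t_3$. They contribute $c_py/(1-y^2)$. Removing this from our answer leaves
$$c_p\left(\frac{y}{(1-y)(1-y/p)}-\frac{y}{1-y^2}\right)=\frac{y^2}{p(p^2+1)(1+y)}\,L(3s+\tfrac12,\pi\times\sigma),$$
which is exactly the expression in~\cite[Theorem A(3)]{saha}.

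The other, used in~\cite[Theorem 6.3.1]{saha}, is $f_1+f_{s_1}$. Its integral is zero. Indeed, the Siegel parahoric $\Si=I\cup Is_1I$ equals $(P\cap\Si)\{1,s_1\}I$. So $f_1+f_{s_1}$ is the section supported on $P\,\Si\,\K(p)$ and equal to $W'$ on $\Si\,\K(p)$. This section is right $\Si$-invariant, whereas the average of $B$ over $\Si$ is a multiple of $(1+\T_1)B=0$. The nonzero value in~\cite{saha} comes from the entry $I^{l,m}_{t_6}=pM_{l,m}$ in the table of volumes in Section 3.4. The lemmas that follow the table give $p^{-1}M_{l,m}$, and with this value the terms cancel.

\section{The case unramified $\pi_p$, Steinberg $\sigma_p$}

\subsection{A generating series}
Now $\Lambda$ is trivial and $B$ is fixed by $K$, with $B(1)=1$. Let $\gamma_1,\dots,\gamma_4$ be the Satake parameters of $\pi$ in the spin representation. Their product is $1$, and
$$L(s,\pi\times\sigma)=\prod_{i=1}^4(1-a_p\gamma_ip^{-s-\frac12})^{-1}.$$
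Put $\Up=\T_{h_{1,0}}$. We use two standard facts, which follow from the Satake isomorphism and Bernstein's description of the center of the Iwahori--Hecke algebra~\cite{hkp}. First, the double coset $Kh_{1,0}K$ acts on $B$ by $\lambda=p^{3/2}\sum\gamma_i$. Second, $\prod_i(\Up-p^{3/2}\gamma_i)=0$ on $\pi^I$.

The next lemma is equivalent to a case of the formula of Andrianov~\cite{andr} and Sugano~\cite{sug}. In the present language it has a short proof.

\begin{lemma}\label{l:sugano}
Let $Q(X)=\prod_i(1-p^{3/2}\gamma_iX)$. Then
$$\sum_{j\ge0}(\Up^jB)(1)X^j=\frac{1-p^2X^2}{Q(X)}.$$
\end{lemma}

\begin{proof}
Let $\beta$ denote evaluation at $1$ on $\pi^I$. We have
\begin{equation}\label{e:beta}
\beta\circ\T_1=p\beta,\qquad\beta\circ\T_0=-\beta.
\end{equation}
The first relation holds because $I\cup Is_1I=(T\cap K)I$ and $\Lambda$ is trivial. The second holds because the image of $1+\T_0$ is fixed by the group $I\cup Is_0I$, which contains $u(\diag(0,p^{-1}))$, and $\theta_S$ is nontrivial on this element.

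Write $\eta$ for the involution $\pi(\eta)$, and put $b_j=\beta(\Up^jB)$ for $j\in\Z$. We have $\Up=\T_2\T_1\T_2\eta$ and $\T_1B=\T_2B=pB$. Since $\T_0=\eta\T_2\eta$ commutes with $\T_2$, both $\eta B$ and $\T_2\eta B$ have $\T_0$-eigenvalue $p$. By~\eqref{e:beta}, $\beta$ kills them. Apply $\beta$ to the identities
\begin{gather*}
\Up^{-1}B=p^{-3}\eta B,\qquad\Up^{-2}B=p^{-3}(\T_0\T_1\T_0)^{-1}B,\\
\lambda B=(1+\T_2+\T_1\T_2+\T_2\T_1\T_2)\,\eta B.
\end{gather*}
(The last is the Bruhat decomposition of $K\eta K/K\simeq K/(I\cup Is_1I)$.) We obtain $b_{-1}=0$, $b_{-2}=p^{-4}$ and $b_1=\lambda$.

Write $Q(X)=\sum Q_iX^i$, so that $Q_1=-\lambda$, $Q_4=p^6$, and $\sum_iQ_ib_{k-i}=0$ for all $k\in\Z$. In $Q(X)\sum_{j\ge0}b_jX^j$, the coefficients of $1,X,X^2,X^3$ are therefore
$$1,\qquad b_1-\lambda=0,\qquad-Q_3b_{-1}-Q_4b_{-2}=-p^2,\qquad-Q_4b_{-1}=0,$$
and all higher coefficients vanish.
\end{proof}

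\subsection{The local integral}

\begin{proof}[Proof of Theorem A(1)]
First, $Z_p(s,f_1)=0$. Indeed, $B$ is spherical, so we may replace $f_1$ by its average over $K$. The average is supported on $PK\K(p)$ and is right invariant under $K\K(p)$, so it is determined by its value at $1$. By~\eqref{e:iota}, this value is a $GL_2(\Z_p)$-fixed vector of $\sigma$, hence zero.

Lemma~\ref{l:open} shows that $Ih_{j,0}I/I$ is represented by the elements $uh_{j,0}$ with $u\in U(\Z_p)/U(p^j\Z_p)$. So $\T_{h_{j,0}}=\Up^j$. Proposition~\ref{p:key} and Lemma~\ref{l:sugano} now give
$$Z_p(s,f^\sharp)=c_p\sum_{j\ge0}(a_p\tau/p)^j(\Up^jB)(1)=c_p(1-\tau^2)\,L(3s+\tfrac12,\pi\times\sigma).$$

It remains to show that $Z_p(s,f_{\Kl})=(p+1)Z_p(s,f^\sharp)$. The group $\Kl=\widetilde{\Kl}\cap G$ contains $I$ with index $p+1$, so it is enough to prove that
$$f_{\Kl}(\Theta h)=\sum_{k\in\Kl/I}f^\sharp(\Theta hk)\qquad(h\in G).$$
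Since $\widetilde{\Kl}$ contains $\Theta$ and $I'$, the section $f^\sharp$ is the restriction of $f_{\Kl}$ to $PI'\cup P\Theta I'$. In particular, both sides vanish unless $\Theta h\in P\,\widetilde{\Kl}$. In that case, $h^{-1}\ell$ reduces to an isotropic line $(v_1:v_2:v_3:0)$ with $(v_1,v_3)\ne0$. Isotropy says that $(v_1:v_3)$ lies in $\mathbb P^1(\F_p)\simeq\Kl/I$. So exactly one $k\in\Kl/I$ satisfies $k^{-1}h^{-1}\ell\in\mathcal C$, and Lemma~\ref{l:support} finishes the proof.
\end{proof}

\noindent\textbf{Remark.} The normalization $B(1)=1$ plays no role in the arguments. Without it, each $L$-factor in Theorem A is multiplied by $B(1)$. In the global setting, $B_p(1)\ne0$ will follow from (H).

\section{The global integral}

\subsection{Description of the Bessel model}
Let $F$ and $g$ be as in the introduction. By~\cite{sch}, $\Phi$ generates a multiple of an irreducible representation $\pi$, which is Steinberg at $p\mid M$ and unramified at the other primes. We have $\overline\pi\simeq\pi$, as the central character is trivial. The representation $\sigma$ attached to $g$ is Steinberg at $p\mid N$ and unramified at the other primes.

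Take $S$ of discriminant $-d$ with $c=1$ and $b\in\{0,1\}$, $b\equiv d\pmod 2$. Put $K^0=\prod_{p\nmid M}GL_2(\Z_p)\prod_{p\mid M}\Gamma^0_p$. Each $t\in T(\A_f)$ lies in $\gamma K^0$ for some $\gamma\in GL_2(\Q)^+$, and we set $S_t=\det(\gamma)^{-1}\gamma^TS\gamma$.

For $h=\mat{*}{*}{C}{D}\in G(\R)$, put
$$B^0_\infty(h)=\mu(h)^l\,\overline{\det(Ci+D)^{-l}\,e(\tr(S\,h(i)))}$$
if $\mu(h)>0$, and $B^0_\infty(h)=0$ otherwise. Left invariance of $\Phi$ under $m(\gamma)$ and the Fourier expansion of $F$ give
$$\int_{U(\Q)\bs U(\A)}\overline\Phi(uth)\theta_S(u)^{-1}du=\overline{a(S_t)}\,B^0_\infty(h).$$
As $B_\infty^0$ is left $T(\R)$-invariant, $t\mapsto a(S_t)$ is a function on the finite abelian group
$$\mathrm{Cl}=T(\A)/T(\Q)T(\R)(T(\A_f)\cap K^0).$$
For a character $\Lambda$ of $\mathrm{Cl}$, the restriction of $B_{\overline\Phi}$ to $G(\R)$ is therefore $a_\Lambda B^0_\infty$, where
$$a_\Lambda=\int_{\A^\times T(\Q)\bs T(\A)}\Lambda(t)^{-1}\overline{a(S_t)}\,dt.$$
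We give $T(\R)/\R^\times$ volume $1$. Then $a_\Lambda$ is a positive rational multiple of the corresponding sum over $\mathrm{Cl}$.

\begin{lemma}
There is a character $\Lambda$ of $\mathrm{Cl}$ with $a_\Lambda\ne0$.
\end{lemma}

\begin{proof}
By Fourier inversion on $\mathrm{Cl}$, it suffices to show that the matrix $S_0=\mat{a_0}{b_0/2}{b_0/2}{c_0}$ of (H) occurs as some $S_t$. Put $\gamma=\mat{1}{0}{(b_0-b)/2}{c_0}$. Then $S_0=\det(\gamma)^{-1}\gamma^TS\gamma$, so $\gamma^{-1}(\xi_S+\frac b2)\gamma=\xi_{S_0}+\frac b2$ is an integral matrix. Thus $\gamma\Z^2$ is a module over the ring of integers of $L$, and so is locally free of rank one. This means that $t^{-1}\gamma\in GL_2(\widehat\Z)$ for some $t\in T(\A_f)$. For $p\mid M$ we have $GL_2(\Z_p)=T(\Z_p)\Gamma^0_p$, by Subsection~\ref{s:assume}. So we can adjust $t$ to get $t^{-1}\gamma\in K^0$.
\end{proof}

Fix such a $\Lambda$. It is unramified outside $M$ and has conductor at most $p$ at each $p\mid M$. Each local newform is unique up to a scalar, and so is each local Bessel functional. Since $a_\Lambda\neq0$, it follows that
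$$B_{\overline\Phi}(h)=a_\Lambda B^0_\infty(h_\infty)\prod_pB_p(h_p),\qquad B_p(1)=1.$$

\subsection{Description of the Eisenstein series}
Let $f_p=f^\sharp$ if $p\mid M$, let $f_p=f_{\Kl}$ if $p\mid N$ and $p\nmid M$, and let $f_p$ be the spherical section with $f_p(1)=W'$ otherwise. Let $f_\infty$ transform under $k=\mat{*}{*}{C}{D}\in U(2,2)\cap U(4)$ by $\det(k)^{l/2}\det(Ci+D)^{-l}$. Its value at $1$ is the weight $l$ Whittaker function that equals $y^{l/2}e^{-2\pi y}$ at $\diag(y,1)$ for $y>0$. Then $f=\otimes f_v$ takes the value at $1$ given by the adelization of $g$.

On $U(\R)$ we use Lebesgue measure. On $G(\R)/\R^\times$ we use the Haar measure whose restriction to the identity component induces $\frac14\det(Y)^{-3}dXdY$ on the Siegel upper half space. The factor $\frac14$ makes the archimedean constant agree with the one in~\cite{saha}.

\subsection{The result}
Let $\AI(\Lambda)$ be the representation of $GL_2(\A)$ automorphically induced from $\Lambda$. A superscript on an Euler product means that the primes dividing it are omitted.

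\begin{theorem}\label{t:global}
With these choices, $Z(s)=C(s)L(3s+\frac12,F\times g)$, where
$$C(s)=\frac{\pi a_\Lambda(4\pi)^{-3s-\frac32l+\frac32}\,d^{-3s-\frac l2}\,\Gamma(3s+\frac32l-\frac32)}{(6s+l-1)\,\zeta^{MN}(6s+1)\,L^M(3s+1,\sigma\times\AI(\Lambda))}\prod_{p\mid M}\frac1{p+1}\prod_{p\mid MN}\frac1{p^2+1}.$$
\end{theorem}

\begin{proof}
We multiply the factors in~\eqref{e:basic}. For $p\nmid MN$, Furusawa's unramified computation~\cite[(3.7)]{fur} (see~\cite[Section 3.1]{ps} for $p=2$) gives
$$Z_p(s,f_p)=\frac{(1-p^{-6s-1})\,L(3s+\frac12,\pi_p\times\sigma_p)}{L(3s+1,\sigma_p\times\AI(\Lambda_p))}.$$
For $p\mid MN$ we use Theorem A. In case (1) of that theorem, $1-p^{-6s-3}$ is the inverse of $L(3s+1,\sigma_p\times\AI(\Lambda_p))$.

The archimedean factor is also due to Furusawa; we repeat the calculation to fix the constant. The integrand vanishes where $\mu<0$, and is right invariant under $Sp_4(\R)\cap O(4)$. So it suffices to evaluate it at $h=\diag(Y^{1/2},Y^{-1/2})$ with $Y>0$. Write the upper left block of $\Theta h$ as $\mat{z_1}{*}{0}{z_2}k$ with $z_1,z_2>0$ and $k\in SU(2)$. Then $z_2^2=\tr SY$ and $z_1^2z_2^2=\det Y$. Moreover
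$$W_{f_\infty}(\Theta h)=z_1^{6s+3}z_2^le^{-2\pi z_2^2},\qquad B^0_\infty(h)=\det(Y)^{l/2}e^{-2\pi\tr SY}.$$
With $\kappa=3s+\frac l2$, we obtain
$$Z_\infty(s,f_\infty)=\frac{a_\Lambda}4\int_{Y>0}\det(Y)^{\kappa-\frac32}(\tr SY)^{l-\kappa-\frac32}e^{-4\pi\tr SY}dY.$$
Substituting $S^{-1/2}YS^{-1/2}$ for $Y$ replaces $S$ by $1_2$ and produces the factor $(d/4)^{-\kappa}$. The integral of $\det(Y)^{\kappa-3/2}$ over the disc $\tr Y=u$ is $2\pi(u/2)^{2\kappa-1}/(2\kappa-1)$. Hence
$$Z_\infty(s,f_\infty)=\frac{\pi a_\Lambda d^{-\kappa}}{2\kappa-1}\int_0^\infty u^{\kappa+l-\frac52}e^{-4\pi u}du=\frac{\pi a_\Lambda d^{-\kappa}\,\Gamma(\kappa+l-\frac32)}{(2\kappa-1)(4\pi)^{\kappa+l-\frac32}}.$$
This proves the theorem, and with it Theorem B.
\end{proof}

\noindent\textbf{Remark.} At each $p\mid\gcd(M,N)$, the global formula of~\cite{saha} has the additional factor $(1-p^2)p^{-6s-3}/(1-a_pw_pp^{-3s-3/2})$. One obtains that version by multiplying $f_p$ by this factor.

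\section{The special value}

\subsection{Deduction of Theorem C}
This step is the argument of~\cite{fur,saha}, which we include for completeness. Petersson products are taken with the measures $\det(Y)^{l-3}dXdY$ and $y^{l-2}dxdy$; rational normalizing factors do not matter. Put $s_*=\frac l6-\frac12$. Since $l>6$, this point lies in the range of absolute convergence of the Eisenstein series. We use three known results.
\begin{enumerate}
\item The series $E(h,s_*;f)$ corresponds to a holomorphic form of weight $l$ with algebraic Fourier coefficients~\cite{har}. Hence so does its restriction $\mathcal E$ to the Siegel upper half space.
\item If $F$ is a cuspidal eigenform of weight $l>6$ with totally real algebraic coefficients, and $\mathcal E$ has weight $l$ and algebraic coefficients, then $\langle\mathcal E,F\rangle\in\langle F,F\rangle\overline\Q$~\cite{gar,har}.
\item Shimura's theorem~\cite{shi}, applied to $g$ and the weight one theta series of $\Lambda$, gives $L^M(\frac{l-1}2,\sigma\times\AI(\Lambda))\in\pi^{2l-2}\langle g,g\rangle\overline\Q$.
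\end{enumerate}
The number $Z(s_*)$ is a rational multiple of $\langle\mathcal E,F\rangle$, and $a_\Lambda$ is algebraic and nonzero. Theorem~\ref{t:global} therefore gives
$$L(\tfrac l2-1,F\times g)\in\pi^{2l-4}\,\zeta(l-2)\,L^M(\tfrac{l-1}2,\sigma\times\AI(\Lambda))\,\langle F,F\rangle\,\overline\Q.$$
As $\zeta(l-2)\in\pi^{l-2}\Q$, the right side is contained in $\pi^{5l-8}\langle F,F\rangle\langle g,g\rangle\overline\Q$. This proves Theorem C.

\end{document}
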